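\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{^{\rm T}}

\begin{document}
\title{The Optimal Rate in the Laplace Principle\\ for Non-Markovian Diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ma, Ren, Touzi \& Zhang proved the Laplace principle for stochastic differential equations with path-dependent Lipschitz coefficients and noise of variance $\e$. We determine its rate of convergence under the same assumptions. For a functional with modulus of continuity $\rho$, the error is at most of order $\inf_r\{\rho(r)+\e^2/r^2\}$, and this order is attained with both signs, for every $\rho$ and every choice of coefficients. For Lipschitz functionals the rate is thus $\e^{2/3}$. In the Brownian case we also find the two best constants, one of which involves the root of $\kappa\tanh\kappa=1$. The main tool is an exponential bound on the energy of the taut string around a martingale. We deduce the rate $\e^{2/3}$ for exit probabilities, for the path-dependent Eikonal equation, and for the short maturity implied volatility.
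\end{abstract}

\noindent{\bf Key words:} Large deviations, rate of convergence, path-dependent PDEs, taut string.

\noindent{\bf AMS subject classifications:} 60F10, 60H10, 60J55, 35F21.

\section{Introduction}

A large deviation principle replaces an exponentially small expectation by the value of a deterministic control problem. For diffusions with small noise this goes back to Freidlin \& Wentzell \cite{FW}. Ma, Ren, Touzi \& Zhang \cite{MRTZ} treated the non-Markovian equation
\[
dX_t=b_t(B,X)\,dt+\sigma_t(B,X)\,dB_t,\qquad B=\sqrt\e\,W,
\]
where $W$ is a Brownian motion and $b,\sigma$ are Lipschitz functionals of the past. Their main theorem states that $-\e\ln\E[e^{-\xi(B,X)/\e}]$ converges to the value of a control problem whenever $\xi$ is bounded and uniformly continuous. Related limit theorems are due to Gao \& Liu \cite{GL}, to Chiarini \& Fischer \cite{CF} under weaker assumptions, and to Bayraktar \& Keller \cite{BK} for non-quadratic costs.

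The objective of this paper is to find the size of the error in this limit. For Lipschitz $\xi$, a coupling of the stochastic and deterministic controlled dynamics, as in Fleming \cite{Fl} and in the proof of \cite{MRTZ}, leads to the classical vanishing viscosity rate $\sqrt\e$. Explicit error estimates for small noise equations were recently derived from a variational formula by Criens, Hartmann \& Kupper \cite{CHK}. In finite dimension, Chaintron \& Daudin \cite{CD1,CD2} and Cirant \& Goffi \cite{CG} obtained the rate $\e|\ln\e|$ for uniformly convex Hamiltonians; see also Qi \cite{Qi}. These results need second order regularity of the Hamiltonian in space, and their constants grow with the dimension. For general Lipschitz functionals of a path-dependent equation, we know of no earlier bound better than $\sqrt\e$.

We show that the optimal rate is $\e^{2/3}$, with no logarithmic factor, and we find the optimal rate for every other modulus of continuity. The diffusion may be degenerate and the coefficients unbounded. For functionals of the Brownian motion we obtain inequalities valid for all $\e$, with best possible constants. We do not determine the best constants for general coefficients, nor for the Euclidean norm in dimension $d\ge2$.

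The two signs of the error have different origins. One is governed by small ball probabilities, as expected from the Cameron--Martin formula and Chung's estimate \cite{Ch}. The other is governed by the least energy of a path staying within distance $r$ of the noise. For Brownian motion this is the energy of the taut string, studied by Lifshits \& Setterqvist \cite{LS}. We need its exponential moment at the critical exponent, and we need it for vector martingales. Gaussian moments of this type are Wills functionals, see Vitale \cite{Vi}. Mourtada \cite{Mo1,Mo2} characterized their order by covering numbers and local widths, which offers another route to the exponent $2/3$ in the Gaussian case. Our argument also combines a covering with a change of measure, but the covering is built along stopping times, so that Gaussianity plays no role. For the best constants we represent the energy by boundary local times. This representation is in substance the link between taut strings and truncated variation used by Lifshits \& Podchishchailov \cite{LP}; see also Mi\l o\'s \cite{Mi}. The exponential identity that we deduce from it appears to be new.

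Section \ref{s:main} states the main results, and Section \ref{s:vol} applies them to implied volatility. The error bound is proved in Section \ref{s:laplace}, its optimality in Section \ref{s:opt}, and the result on exit probabilities in Section \ref{s:exit}.

\section{Setting and main results}\label{s:main}

Let $\Omega_k$ be the space of continuous paths $[0,T]\to\R^k$ starting from $0$, with $\|\omega\|_t:=\sup_{s\le t}|\omega_s|$ and $\|\omega\|:=\|\omega\|_T$. Vectors and matrices carry the Euclidean norm. Let $B$ be the canonical process on $\Omega_d$, and let $\PP^\e$, with expectation $\E^\e$, be the law under which $B/\sqrt\e$ is a Brownian motion. We consider the $\R^n$-valued solution of
\begin{equation}\label{sde}
dX_t=b_t(B,X)\,dt+\sigma_t(B,X)\,dB_t,\qquad X_0=0,\qquad\PP^\e\text{-a.s.}
\end{equation}
Other initial points are covered by translating the coefficients. We write $m:=d+n$, $\hat\Omega:=\Omega_d\times\Omega_n=\Omega_m$ and $\hat X:=(B,X)$.

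\begin{assum}\label{a:lip}
The coefficients $f\in\{b,\sigma\}$ are Borel and non-anticipative, and for some $L>0$,
\[
|f_t(0)|\le L,\qquad|f_t(\hat\omega)-f_t(\hat\omega')|\le L\|\hat\omega-\hat\omega'\|_t,\qquad t\in[0,T],\ \hat\omega,\hat\omega'\in\hat\Omega.
\]
\end{assum}

This is Assumption 2.1 of \cite{MRTZ}, where the bound at the origin is used implicitly. For a control $\alpha\in L^2([0,T],\R^d)$, define $I(\alpha):=\frac12\int_0^T|\alpha_t|^2dt$ and $\hat x^\alpha:=(\omega^\alpha,x^\alpha)$ by
\[
\omega^\alpha_t=\int_0^t\alpha_s\,ds,\qquad x^\alpha_t=\int_0^t\big(b_s(\hat x^\alpha)+\sigma_s(\hat x^\alpha)\alpha_s\big)ds.
\]

\subsection{Laplace transforms}

For $\xi:\hat\Omega\to\R$, let
\[
L_0^\e(\xi):=-\e\ln\E^\e\big[e^{-\xi(\hat X)/\e}\big],\qquad L_0(\xi):=\inf_\alpha\big\{\xi(\hat x^\alpha)+I(\alpha)\big\}.
\]
A \emph{modulus} is a continuous, concave, nondecreasing function $\rho\not\equiv0$ on $[0,\infty)$ with $\rho(0)=0$. We say that $\xi$ has modulus $\rho$ if $|\xi(\hat\omega)-\xi(\hat\omega')|\le\rho(\|\hat\omega-\hat\omega'\|)$. Every bounded uniformly continuous $\xi$ has a bounded modulus. Set
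\[
\Delta_\rho(\e):=\inf_{0<r\le1}\Big\{\rho(r)+\frac{\e^2}{r^2}\Big\}.
\]
By concavity $\rho(r)\ge r\rho(1)$ on $[0,1]$, so that
\begin{equation}\label{Deltalow}
\Delta_\rho(\e)\ge(\rho(1)\wedge1)\,\e^{2/3}.
\end{equation}
Our first result is a quantitative form of \cite[Theorem 2.2]{MRTZ}.

\begin{thm}\label{t:rate}
Let Assumption \ref{a:lip} hold, and let $\xi$ be bounded with modulus $\rho$. There is a constant $C$, depending only on $L,T,d,n$ and $\|\xi\|_\infty$, such that
\[
|L_0^\e(\xi)-L_0(\xi)|\le\rho(r)+C\Big(\e+\frac{\e^2}{r^2}\Big)\qquad\text{for all }\e,r\in(0,1].
\]
Hence the error is $O(\Delta_\rho(\e))$. It is $O(\e^{2/3})$ if $\xi$ is Lipschitz, and $O(\e^{2\beta/(2+\beta)})$ if $\xi$ is $\beta$-H\"older.
\end{thm}

To see that this cannot be improved, consider two functionals of $\omega\in\Omega_d$ alone:
\begin{equation}\label{xipm}
\xi^+(\omega):=\rho(\|\omega\|),\qquad\xi^-(\omega):=-\inf_\alpha\big\{\rho(\|\omega-\omega^\alpha\|)+I(\alpha)\big\}.
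\end{equation}
Both have modulus $\rho$, because $\rho$ is subadditive, and both are bounded if $\rho$ is. Since $\xi^\pm(0)=0$ and $\xi^\pm(\omega^\alpha)\ge-I(\alpha)$, we have $L_0(\xi^\pm)=0$.

\begin{thm}\label{t:opt}
For every modulus $\rho$ there is $c>0$ such that, whatever $b$ and $\sigma$, and for all small $\e$,
\[
L_0^\e(\xi^+)-L_0(\xi^+)\ge c\,\Delta_\rho(\e),\qquad L_0^\e(\xi^-)-L_0(\xi^-)\le-c\,\Delta_\rho(\e).
\]
\end{thm}

For functionals of $B$ we can also identify the constants. Let $\|\omega\|_*:=\max_{i\le d}\|\omega^i\|$, and let $\kappa=1.1996\ldots$ be the positive root of $\kappa\tanh\kappa=1$.

\begin{thm}\label{t:const}
Let $\xi:\Omega_d\to\R$ be $1$-Lipschitz for $\|\cdot\|_*$, not necessarily bounded. Then, for every $\e>0$,
\[
-\frac32\big(\kappa^2dT\big)^{1/3}\e^{2/3}\ \le\ L_0^\e(\xi)-L_0(\xi)\ \le\ \frac32\Big(\frac{\pi^2}4dT\Big)^{1/3}\e^{2/3}.
\]
Both constants are best possible. If $\xi^\pm$ are defined by \eqref{xipm} with $\rho(r)=r$ and the norm $\|\cdot\|_*$, then as $\e\to0$ the error is asymptotic to the left side for $\xi^-$ and to the right side for $\xi^+$.
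\end{thm}

\subsection{Tubes around controlled paths}

Theorem \ref{t:rate} follows from a version of the Freidlin--Wentzell estimates in which the width of the tube may shrink with $\e$. Define the upper semicontinuous function
\[
I_r(\hat\omega):=\inf\big\{I(\alpha):\|\hat\omega-\hat x^\alpha\|<r\big\},\qquad\inf\emptyset:=\infty.
\]

\begin{thm}\label{t:tube}
Let Assumption \ref{a:lip} hold and let $M>0$. There is $C=C(L,T,d,n,M)$ such that, for $\e,r\in(0,1]$:

{\rm(i)} $\E^\e\big[\exp\big((I_r(\hat X)\wedge M)/\e\big)\big]\le C\exp(C\e/r^2)$;

{\rm(ii)} if $r\ge C\e$ and $I(\alpha)\le M$, then $\PP^\e\big[\|\hat X-\hat x^\alpha\|<r\big]\ge\frac14\exp\big(-I(\alpha)/\e-C\e/r^2\big)$.
\end{thm}

\begin{rem}\label{r:drift}
(a) The restriction $r\ge C\e$ in (ii) is necessary. If $dX=B\,dB$, then $2X_T=B_T^2-\e T$, so $\PP^\e[\|\hat X\|<r]=0$ when $r^2+2r\le\e T$.

(b) Both estimates remain true for $r\ge C\e$ if an adapted drift bounded by $L\e$ is added to \eqref{sde}. This is checked at the end of the proof.
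\end{rem}

\subsection{Exit from a domain}

Let $O\ne\R^n$ be an open set containing $0$, let $H:=\inf\{t:X_t\notin O\}$, and set
\[
Q_0^\e:=-\e\ln\PP^\e[H<T],\qquad Q_0:=\inf\big\{I(\alpha):x^\alpha_t\notin O\text{ for some }t\le T\big\}.
\]

\begin{assum}\label{a:exit}
The coefficients $b$, $\sigma$ and $(\sigma\sigma\tr)^{-1}$ are bounded. There are $c_0,r_0>0$ such that, for all $z\in\partial O$ and $r\le r_0$, the complement of $O$ contains a ball of radius $c_0r$ whose center is within distance $r$ of $z$.
\end{assum}

The conditions on the coefficients are those of \cite[Theorem 2.5]{MRTZ}, where $Q_0^\e\to Q_0$ is proved for bounded sets with $C^3$ boundary. Our condition on $O$ holds for all bounded Lipschitz domains.

\begin{thm}\label{t:exit}
Under Assumptions \ref{a:lip} and \ref{a:exit}, $Q_0^\e=Q_0+O(\e^{2/3})$ as $\e\to0$. This order is attained in an example with $\sigma$ the identity, $b$ Markovian, and $O$ bounded and smooth.
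\end{thm}

\subsection{The path-dependent Eikonal equation}

For $(t,\hat\omega)\in[0,T]\times\hat\Omega$, let $\hat\omega\otimes_t\hat\omega'$ be the path which follows $\hat\omega$ up to time $t$ and then has the increments of $\hat\omega'$. Let $u^\e(t,\hat\omega)$ and $u(t,\hat\omega)$ be the quantities $L_0^\e$ and $L_0$ associated with the horizon $T-t$ and the shifted data $b_{t+\cdot}(\hat\omega\otimes_t\cdot)$, $\sigma_{t+\cdot}(\hat\omega\otimes_t\cdot)$, $\xi(\hat\omega\otimes_t\cdot)$. For bounded Lipschitz data, \cite[Theorem 2.11]{MRTZ} characterizes $u$ as the viscosity solution of a truncated form of
\[
-\partial_tu-b\cdot\partial_xu+\tfrac12|\partial_\omega u+\sigma\tr\partial_xu|^2=0,\qquad u(T,\cdot)=\xi.
\]

\begin{cor}\label{c:eik}
Let Assumption \ref{a:lip} hold, let $b,\sigma$ be bounded, and let $\xi$ be bounded and Lipschitz. Then $\sup_{t,\hat\omega}|u^\e-u|\le C\e^{2/3}$ for $\e\in(0,1]$, and the exponent is optimal.
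\end{cor}

\begin{proof}
Extend the shifted coefficients by zero after time $T-t$. They satisfy Assumption \ref{a:lip} with a constant independent of $(t,\hat\omega)$, and the shifted functionals have a common bound and modulus. Apply Theorems \ref{t:rate} and \ref{t:opt}.
\end{proof}

The corollary covers Markovian equations with merely Lipschitz coefficients and running cost. Even there the exponent is optimal, as \eqref{airy} below shows for the running cost $|x|\wedge1$.

\section{Application to short maturity implied volatility}\label{s:vol}

We use the model of \cite[Section 3]{MRTZ}. Let $n=1$ and $T=1$, and let $\sigma$ satisfy Assumption \ref{a:lip} and $0<\underline\sigma\le|\sigma|\le\overline\sigma$. As in that paper, assume that the log-return at maturity $\e$ has the law of $X_1$ under $\PP^\e$, where
\[
dX_t=-\tfrac\e2|\sigma_t(B,X)|^2dt+\sigma_t(B,X)\,dB_t.
\]
For $k>0$, the implied volatility $\Sigma(\e,k)$ is defined by
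\[
\widehat{\rm BS}\big(k,\e\Sigma(\e,k)^2\big)=\hat C(\e,k):=\E^\e\big[(e^{X_1}-e^k)^+\big],
\]
where $\widehat{\rm BS}(k,v)$ is the Black--Scholes call price with unit spot, strike $e^k$ and total variance $v$. Let $Q_0(k)\in(0,\infty)$ be the value $Q_0$ for $b=0$ and $O=(-\infty,k)$.

\begin{prop}
$\Sigma(\e,k)^2=\dfrac{k^2}{2Q_0(k)}+O(\e^{2/3})$ as $\e\to0$.
\end{prop}

\begin{proof}
Put $r:=\e^{2/3}$. By Remark \ref{r:drift}(b), the estimates of Section \ref{s:exit} apply, and \eqref{exitup} gives $\PP^\e[X_1\ge k]\le e^{-(Q_0(k)-Cr)/\e}$. Lemma \ref{l:steer} provides a control of energy at most $Q_0(k)+Cr$ whose trajectory reaches $k+2r$. Switch it off at that time, so that $x_1^\alpha=k+2r$. Theorem \ref{t:tube}(ii) then gives $\PP^\e[X_1\ge k+r]\ge e^{-(Q_0(k)+Cr)/\e}$. By H\"older's inequality,
\[
re^k\,\PP^\e[X_1\ge k+r]\le\hat C(\e,k)\le\E^\e[e^{X_1/\e}]^\e\,\PP^\e[X_1\ge k]^{1-\e},
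\]
and $\E^\e[e^{X_1/\e}]^\e\le e^{\overline\sigma^2/2}$. Hence $-\e\ln\hat C(\e,k)=Q_0(k)+O(r)$, and in particular $v:=\e\Sigma^2\to0$. The standard expansion $\ln\widehat{\rm BS}(k,v)=-k^2/(2v)+O(|\ln v|)$ shows first that $k^2/(2\Sigma^2)\to Q_0(k)$, and then that the difference is $O(r+\e|\ln\e|)$.
\end{proof}

\section{The error bound for Laplace transforms}\label{s:laplace}

\subsection{The taut string around a martingale}

For $N\in\Omega_m$, a bounded measurable $\theta:[0,T]\to\R^{m\times d}$ and $r>0$, define
\[
\cE_r(N,\theta):=\inf\Big\{I(\alpha):\Big\|N-\int_0^\cdot\theta_s\alpha_s\,ds\Big\|\le r\Big\}.
\]
Let $\cP$ be the set of right-continuous step functions $p:[0,T]\to\R^m$ with $p_T=0$, and let $V(p):=\sum_{0<t\le T}|p_t-p_{t-}|$. For $y\in\Omega_m$, summation by parts gives
\begin{equation}\label{ibp}
\int_0^Tp\cdot dy=-\sum_{0<t\le T}(p_t-p_{t-})\cdot y_t\le V(p)\|y\|.
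\end{equation}
Set $\Gamma(p):=\int_0^Tp\cdot dN-\frac12\int_0^T|\theta\tr p|^2dt$.

\begin{lem}\label{l:dual}
$\cE_r(N,\theta)=\sup_{p\in\cP}\{\Gamma(p)-rV(p)\}$, and the supremum may be restricted to a fixed countable subset of $\cP$.
\end{lem}

\begin{proof}
If $\alpha$ is admissible for $\cE_r$, then \eqref{ibp} with $y=N-\int\theta\alpha$ gives
\[
\Gamma(p)-rV(p)\le\int_0^T\big(\theta\tr p\cdot\alpha-\tfrac12|\theta\tr p|^2\big)dt\le I(\alpha).
\]
Conversely, the supremum is nonnegative. Let $0\le s<\cE_r$. The set $K:=\{\int_0^\cdot\theta\alpha:I(\alpha)\le s\}$ is convex and compact in $\Omega_m$, and $\|N-k\|>r$ for all $k\in K$. By compactness there is a finite set $F\subset T\mathbb Q\cap(0,T]$ with $\max_{t\in F}|N_t-k_t|>r$ for all $k\in K$. Separation in $(\R^m)^F$ and \eqref{ibp} yield $p\in\cP$, with jumps in $F$ and $V(p)=1$, such that
\[
\int_0^Tp\cdot dN-\sqrt{2s}\,\|\theta\tr p\|_{L^2}>r.
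\]
Maximizing over $c>0$, we get $\sup_c\{\Gamma(cp)-rV(cp)\}\ge s$. By continuity, rational values suffice.
\end{proof}

The next proposition is the key estimate. No regularity of $\theta$ is needed.

\begin{prop}\label{p:key}
Let $\theta$ be progressively measurable with $|\theta|\le S$, and let $N:=\int_0^\cdot\theta\,dB$. There is $C_m$, depending only on $m$, such that for all $\e,r>0$,
\[
\E^\e\big[e^{\cE_r(N,\theta)/\e}\big]\le C_m\exp\big(C_mS^2T\e/r^2\big).
\]
\end{prop}

\begin{proof}
Since $\cE_r(N,\theta)=\e\,\cE_1(N/r,\sqrt\e\,\theta/r)$, we may assume $\e=r=1$.

{\bf 1.} \emph{A countable family of exponential martingales.} For $k\ge1$ and $z=(z_1,\dots,z_k)\in(\Z^m)^k$, set $\tau_0:=0$ and, for $j\le k$,
\[
y^j_t:=\int_{\tau_{j-1}}^t\big(dN_s-\theta_s\theta_s\tr z_j\,ds\big),\qquad\tau_j:=\inf\big\{t\ge\tau_{j-1}:|y^j_t|\ge\tfrac14\big\}\wedge T.
\]
Note that $\tau_j$ depends on $z$ only through $z_1,\dots,z_j$. Let $p^z$ equal $z_j$ on $[\tau_{j-1},\tau_j)$ and $0$ on $[\tau_k,T]$. Put $z_{k+1}:=0$ and $v(z):=\sum_{j=1}^k|z_{j+1}-z_j|$. As $p^z$ is bounded and adapted, $e^{\Gamma(p^z)}$ is the density of a probability $\PP^z$. By Girsanov's theorem, each $y^j$ is a $\PP^z$-martingale on $[\tau_{j-1},\tau_j]$.

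{\bf 2.} \emph{A pathwise bound.} Fix a sample path and $p\in\cP$. Choose recursively $z_j$ to be a lattice point nearest to $p_{\tau_{j-1}}$, and stop at the first $k$ with $\tau_k=T$. Such a $k$ exists, because the $z_j$ take finitely many values and $N$ is uniformly continuous. By concavity of $\Gamma$,
\[
\Gamma(p)-\Gamma(p^z)\le\sum_{j=1}^k\int_{\tau_{j-1}}^{\tau_j}(p-z_j)\cdot dy^j.
\]
The $j$-th term equals
\[
(p_{\tau_{j-1}}-z_j)\cdot y^j_{\tau_j}+\sum_{\tau_{j-1}<t\le\tau_j}(p_t-p_{t-})\cdot(y^j_{\tau_j}-y^j_t).
\]
Since $|y^j|\le\frac14$ and $|p_{\tau_{j-1}}-z_j|\le\frac12\sqrt m$, we obtain $\Gamma(p)\le\Gamma(p^z)+\frac12V(p)+\frac18k\sqrt m$. Moreover $v(z)\le V(p)+k\sqrt m$, because $z_{k+1}=p_T$. Therefore
\[
\Gamma(p)-V(p)\le\Gamma(p^z)-\tfrac12v(z)+k\sqrt m.
\]
Lemma \ref{l:dual} now gives
\[
e^{\cE_1(N,\theta)}\le\sum_{k\ge1}\ \sum_{z\in(\Z^m)^k}e^{k\sqrt m-v(z)/2}\,e^{\Gamma(p^z)}\one_{\{\tau_{k-1}<T\}}.
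\]
Let $D:=e^{\sqrt m}\sum_{w\in\Z^m}e^{-|w|/2}$. Taking expectations and summing over the increments of $z$,
\begin{equation}\label{sumk}
\E^1\big[e^{\cE_1(N,\theta)}\big]\le\sum_{k\ge1}D^k\sup_{z\in(\Z^m)^k}\PP^z[\tau_{k-1}<T].
\end{equation}

{\bf 3.} \emph{The number of steps.} Choose $\gamma>0$ with $\cosh(\gamma/(4\sqrt m))=2mD$, and let $\lambda:=\gamma^2S^2/2$. Under $\PP^z$, the process $e^{-\lambda(t-\tau_{j-1})}\sum_{i\le m}\cosh(\gamma y^{j,i}_t)$ is a supermartingale on $[\tau_{j-1},\tau_j]$, and it starts from $m$. On $\{\tau_j<T\}$, some coordinate of $y^j_{\tau_j}$ has absolute value at least $1/(4\sqrt m)$. Hence
\[
\E^{\PP^z}\big[e^{-\lambda(\tau_j-\tau_{j-1})}\one_{\{\tau_j<T\}}\,\big|\,\mathcal F_{\tau_{j-1}}\big]\le\frac1{2D}.
\]
Iterating, $\PP^z[\tau_{k-1}<T]\le e^{\lambda T}(2D)^{1-k}$. The sum in \eqref{sumk} is thus at most $2De^{\lambda T}$.
\end{proof}

\subsection{Proof of Theorem \ref{t:tube}}

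We use two known facts. First, for $d=1$,
\begin{equation}\label{chung}
e^{-\pi^2T\e/(8r^2)}\le\PP^\e[\|B\|\le r]\le\tfrac4\pi\,e^{-\pi^2T\e/(8r^2)}.
\end{equation}
The upper bound is the first term of the alternating series in \cite{Ch}. The lower bound follows by stopping the martingale $e^{\pi^2\e t/(8r^2)}\cos(\pi B_t/(2r))$ when $|B|$ reaches $r$. Second, Royen's inequality \cite{Ro} states that $\mu(K\cap K')\ge\mu(K)\mu(K')$ for a centered Gaussian measure $\mu$ on $\R^k$ and closed symmetric convex sets $K,K'$. It extends to the suprema of continuous Gaussian processes by approximation with finitely many times.

Write $\hat b:=(0,b)$, and let $\hat\sigma$ be the $m\times d$ matrix obtained by placing the identity above $\sigma$. Then $d\hat X=\hat b\,dt+\hat\sigma\,dB$. By Gronwall's lemma there is $R$ such that $\|\hat x^\alpha\|\le R$ whenever $I(\alpha)\le M$. For such $\alpha$, the same lemma shows that if
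\[
\hat x_s=\int_0^s\big(\hat b_u(\hat x)+\hat\sigma_u(\hat x)\alpha_u\big)du+y_s\quad\text{for }s\le t,
\]
then
\begin{equation}\label{gron}
\|\hat x-\hat x^\alpha\|_t\le G\|y\|_t,\qquad G:=e^{L(T+\sqrt{2MT})}.
\end{equation}
Let $S:=\sqrt d+L(R+2)$, which bounds $|\hat\sigma_t(\hat\omega)|$ when $\|\hat\omega\|_t\le R+1$. Put $\delta:=r/(4G)$.

\medskip\noindent\emph{Proof of} (i). Let $\tau:=\inf\{t:|\hat X_t|\ge R+1\}\wedge T$, $\theta_t:=\hat\sigma_t(\hat X)\one_{\{t\le\tau\}}$ and $N:=\int\theta\,dB$. Fix a sample path, and suppose that $I(\alpha)\le M$ and $\|N-\int\theta\alpha\|\le\delta$. By \eqref{gron} with $y=N-\int\theta\alpha$, we have $\|\hat X-\hat x^\alpha\|_\tau<r$. Thus $|\hat X_\tau|<R+1$, which forces $\tau=T$, and so $I_r(\hat X)\le I(\alpha)$. This proves that $I_r(\hat X)\wedge M\le\cE_\delta(N,\theta)$, and (i) follows from Proposition \ref{p:key}.

\medskip\noindent\emph{Proof of} (ii). Let $\PP^\alpha$ be the measure under which $W:=(B-\omega^\alpha)/\sqrt\e$ is a Brownian motion, so that
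\[
\frac{d\PP^\e}{d\PP^\alpha}=\exp\Big(-\frac{I(\alpha)}\e-\frac1{\sqrt\e}\int_0^T\alpha\cdot dW\Big).
\]
Now let $\tau:=\inf\{t:|\hat X_t-\hat x_t^\alpha|\ge r\}\wedge T$, and set
\[
N:=\sqrt\e\int_0^\cdot\hat\sigma_s(\hat x^\alpha)\,dW_s,\qquad N':=\sqrt\e\int_0^{\cdot\wedge\tau}\big(\hat\sigma_s(\hat X)-\hat\sigma_s(\hat x^\alpha)\big)dW_s.
\]
On $\{\|N\|\le\delta,\ \|N'\|\le\delta\}$, estimate \eqref{gron} with $y=N+N'$ gives $\|\hat X-\hat x^\alpha\|_\tau<r$. Hence $\tau=T$ and $\|\hat X-\hat x^\alpha\|<r$ on this event.

Under $\PP^\alpha$ the process $N$ is centered Gaussian. Each coordinate is a Brownian motion run with a deterministic clock bounded by $\e S^2T$. Royen's inequality and \eqref{chung} give $\PP^\alpha[\|N\|\le\delta]\ge e^{-C_1\e/r^2}$. By the symmetry $W\mapsto-W$,
\[
\PP^\alpha\Big[\|N\|\le\delta,\ \int_0^T\alpha\cdot dW\le0\Big]\ge\tfrac12e^{-C_1\e/r^2}.
\]
Each coordinate of $N'$ has quadratic variation at most $\e L^2r^2T$. The exponential martingale inequality gives $\PP^\alpha[\|N'\|>\delta]\le2m\,e^{-c_1/\e}$, with $c_1>0$ independent of $r$. If $C\e\le r\le1$ and $C$ is large, then $C_1\e/r^2\le c_1/(2\e)$ and $2m\,e^{-c_1/(2\e)}\le\frac14$. The three conditions $\|N\|\le\delta$, $\|N'\|\le\delta$ and $\int\alpha\cdot dW\le0$ therefore hold together with $\PP^\alpha$-probability at least $\frac14e^{-C_1\e/r^2}$. On that event $d\PP^\e/d\PP^\alpha\ge e^{-I(\alpha)/\e}$, which proves (ii).

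Finally, the drift of Remark \ref{r:drift}(b) adds at most $LT\e$ to $\|y\|$ in both parts. If $LT\e\le\delta$, we still have $G\|y\|\le3r/4$, and the proof is unchanged. \qed

\subsection{Proof of Theorem \ref{t:rate}}

Take $M:=2\|\xi\|_\infty+1$, and note that $|L_0|,|L_0^\e|\le\|\xi\|_\infty$. For every $\hat\omega$,
\[
\xi(\hat\omega)\ge L_0-\rho(r)-I_r(\hat\omega)\wedge M.
\]
Indeed, this follows from the definition of $L_0$ if $I_r(\hat\omega)<M$, and from the choice of $M$ otherwise. Theorem \ref{t:tube}(i) then gives $L_0^\e\ge L_0-\rho(r)-C(\e+\e^2/r^2)$.

The infimum defining $L_0$ may be restricted to $I(\alpha)\le M$. For such $\alpha$ and for $r\ge C\e$, restrict the expectation to the tube around $\hat x^\alpha$. Theorem \ref{t:tube}(ii) gives
\[
L_0^\e\le\xi(\hat x^\alpha)+I(\alpha)+\rho(r)+\e\ln4+C\e^2/r^2,
\]
and we minimize over $\alpha$. If $r<C\e$, then $|L_0^\e-L_0|\le2\|\xi\|_\infty\le2\|\xi\|_\infty C^2\e^2/r^2$. The last assertions of the theorem follow from \eqref{Deltalow} and the choice $r=\e^{2/(2+\beta)}$. \qed

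\section{Optimality of the rate and of the constants}\label{s:opt}

\subsection{Proof of Theorem \ref{t:opt}}

Let $r=r(\e)$ solve $\rho(r)=\e^2/r^2$. Then $r\to0$, so $\Delta_\rho(\e)\le2\rho(r)$ for small $\e$. By \eqref{Deltalow}, $\e/r^2=\rho(r)/\e\to\infty$. Applying \eqref{chung} to the first coordinate of $B$,
\[
\E^\e\big[e^{-\xi^+/\e}\big]\le e^{-\rho(r)/\e}+\tfrac4\pi\,e^{-\pi^2T\rho(r)/(8\e)}.
\]
Hence $L_0^\e(\xi^+)\ge c\rho(r)$ for small $\e$.

For $\xi^-$, take $k:=\lfloor T\e/r^2\rfloor$ consecutive intervals of length $r^2/\e$. The increments of $B^1$ over them are $rG_1,\dots,rG_k$, with $G_j$ independent and standard normal. If $\|B-\omega^\alpha\|\le r$, the Cauchy--Schwarz inequality on each interval gives
\[
I(\alpha)\ge J:=\frac\e2\sum_{j\le k}\big((|G_j|-2)^+\big)^2.
\]
Thus $\xi^-(B)\le-(\rho(r)\wedge J)$. Since $k\to\infty$ and $\e k\sim T\rho(r)$, the ratio $J/\rho(r)$ converges in probability to a positive constant. By Jensen's inequality, $L_0^\e(\xi^-)\le\E^\e[\xi^-]\le-c\rho(r)$ for small $\e$. \qed

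\subsection{An exact formula for the Brownian taut string}

In this subsection $d=1$. For $w\in\Omega_1$ we write $\cE_r(w):=\inf\{I(\alpha):\|w-\omega^\alpha\|\le r\}$, which is the case $m=1$, $\theta\equiv1$ of the previous definition.

For $q\in\R$, consider the reflection of $w_t-qt$ in $[-1,1]$:
\[
y^q_t=w_t-qt-U^q_t+D^q_t\in[-1,1].
\]
Here $U^q$ and $D^q$ are continuous, nondecreasing and null at $0$, and they increase only when $y^q=1$ and $y^q=-1$ respectively. This problem has a unique solution, which is a continuous non-anticipative function of the driving path; see \cite[Chapter 2]{Ha}. We use two elementary properties.

First, $y^q_t$ is nonincreasing in $q$. Indeed, let $q<q'$. On $\{y^{q'}>y^q\}$ neither $D^{q'}$ nor $U^q$ increases, so $(y^{q'}-y^q)^+$ is nonincreasing in time.

Second, $U^q\equiv0$ for large $q$. Indeed, $y^q$ can reach $1$ only if $w_u-w_s-q(u-s)\ge1$ for some $s<u$, and uniform continuity excludes this for large $q$. Likewise $D^q\equiv0$ for large $-q$. We may therefore define the continuous nondecreasing function
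\[
A_t(w):=\int_0^\infty U^q_t\,dq+\int_{-\infty}^0D^q_t\,dq.
\]

\begin{lem}\label{l:local}
$\cE_1(w)=A_T(w)$.
\end{lem}

\begin{proof}
Suppose that $\|w-\omega^\alpha\|<1$, and let
\[
g:=y^q-w+\omega^\alpha=\int_0^\cdot(\alpha_t-q)\,dt-U^q+D^q.
\]
Then $g>0$ when $y^q=1$, and $g<0$ when $y^q=-1$. As $g$ is continuous with finite variation,
\[
0\le g_T^+=\int_0^T\one_{\{g>0\}}dg=\int_0^T\one_{\{g>0\}}(\alpha_t-q)\,dt-U_T^q.
\]
So $U_T^q\le\int_0^T(\alpha_t-q)^+dt$, and similarly $D_T^q\le\int_0^T(q-\alpha_t)^+dt$. Integration in $q$ gives $A_T\le I(\alpha)$. Taking convex combinations with a control in the open tube, we extend this to $\|w-\omega^\alpha\|\le1$. Thus $A_T\le\cE_1$.

Conversely, let $p\in\cP$. Put $\chi^q:=\one_{\{p>q\}}$ for $q>0$ and $\chi^q:=-\one_{\{p<q\}}$ for $q<0$. Then $p=\int\chi^qdq$, $\frac12p^2=\int q\chi^qdq$ and $V(p)=\int V(\chi^q)\,dq$. Consequently
\[
\Gamma(p)-V(p)=\int_\R\Big[\int_0^T\chi^q\,(dy^q+dU^q-dD^q)-V(\chi^q)\Big]dq.
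\]
By \eqref{ibp}, the bracket is at most $U^q_T$ for $q>0$ and at most $D^q_T$ for $q<0$. Lemma \ref{l:dual} gives $\cE_1\le A_T$.
\end{proof}

\begin{prop}\label{p:exact}
Let $W$ be a standard Brownian motion and $y^0$ its reflection in $[-1,1]$. Then
\[
\E\big[e^{\cE_1(W)}\cosh(\kappa y^0_T)\big]=e^{\kappa^2T/2}.
\]
Consequently, for all $\e,r>0$,
\begin{equation}\label{exact}
\frac1{\cosh\kappa}\,e^{\kappa^2T\e/(2r^2)}\le\E^\e\big[e^{\cE_r(B)/\e}\big]\le e^{\kappa^2T\e/(2r^2)}.
\end{equation}
\end{prop}

\begin{proof}
Let $Z_t(w):=e^{A_t(w)-\kappa^2t/2}$ and $W^q_t:=W_t-qt$. When the argument is omitted, it is $W$.

{\bf 1.} Let $q>0$. Since $U^{q'}(W^q)=U^{q+q'}(W)$, and likewise for $D$,
\[
A_t(W^q)=A_t+\int_0^q\big(D_t^{q'}-U_t^{q'}\big)dq'=A_t+\int_0^qy_t^{q'}dq'-qW_t+\tfrac12q^2t.
\]
If $y^q_t=1$, then $y_t^{q'}=1$ for all $q'\le q$, by monotonicity. So, on the support of $dU^q$,
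\[
Z_t=e^{-q}M^q_t\,Z_t(W^q),\qquad M^q_t:=e^{qW_t-q^2t/2}.
\]
We use that $M^q$ is a positive martingale, and then the Cameron--Martin formula:
\[
\E\int_0^TZ_t\,dU_t^q=e^{-q}\,\E\Big[M_T^q\int_0^TZ_t(W^q)\,dU_t^0(W^q)\Big]=e^{-q}\,\E\int_0^TZ_t\,dU_t^0.
\]
The same holds for $D^{-q}$ by symmetry. Integrating over $q>0$,
\begin{equation}\label{balance}
\E\int_0^TZ_t\,dA_t=\E\int_0^TZ_t\,(dU_t^0+dD_t^0).
\end{equation}
The left side is at most $\E[e^{A_T}]$, which is finite by Lemma \ref{l:local} and Proposition \ref{p:key}.

{\bf 2.} By monotonicity again, $dA$ is carried by $\{|y^0|=1\}$. Since $\kappa\sinh\kappa=\cosh\kappa$, It\^o's formula gives
\[
d\big(Z_t\cosh(\kappa y_t^0)\big)=\kappa Z_t\sinh(\kappa y_t^0)\,dW_t+\cosh\kappa\;Z_t\,(dA_t-dU_t^0-dD_t^0).
\]
The stochastic integral is a martingale by the Burkholder--Davis--Gundy inequality, because $\sup_tZ_t\le e^{A_T}$ is integrable. The last term has zero expectation by \eqref{balance}. This proves the identity. Finally, by Brownian scaling, $\cE_r(B)/\e$ under $\PP^\e$ has the law of $\cE_1(W)$ with horizon $T\e/r^2$. This gives \eqref{exact}.
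\end{proof}

\subsection{Proof of Theorem \ref{t:const}}

Let
\[
\cE^*_r(\omega):=\inf\{I(\alpha):\|\omega-\omega^\alpha\|_*\le r\}=\sum_{i\le d}\cE_r(\omega^i).
\]
Put $\nu:=\e^{-1/3}$, $K_-:=\kappa^2dT$, $K_+:=\pi^2dT/4$ and $g_\pm(s):=s+K_\pm/(2s^2)$. The function $g_\pm$ has its unique minimum $\frac32K_\pm^{1/3}$ at $s=K_\pm^{1/3}$.

{\bf 1.} \emph{The inequalities.} Let $r=s\e^{2/3}$. We have $\xi\ge L_0-r-\cE^*_r$. By \eqref{exact} and the independence of the coordinates, $L_0^\e\ge L_0-\e^{2/3}g_-(s)$. Next, the Cameron--Martin formula and symmetry give
\[
\PP^\e[\|B-\omega^\alpha\|_*\le r]=e^{-I(\alpha)/\e}\,\E^\e\Big[\cosh\Big(\frac1\e\int_0^T\alpha\cdot dB\Big)\one_{\{\|B\|_*\le r\}}\Big]\ge e^{-I(\alpha)/\e}\,\PP^\e[\|B\|_*\le r].
\]
With \eqref{chung}, this yields $L_0^\e\le L_0+\e^{2/3}g_+(s)$. It remains to minimize over $s$.

{\bf 2.} \emph{Sharpness for $\xi^+$.} For $\nu\ge1$, \eqref{chung} gives
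\[
\E^\e\big[e^{-\|B\|_*/\e}\big]=\int_0^\infty\nu e^{-\nu s}\,\PP^\e\big[\|B\|_*\le s\e^{2/3}\big]ds\le(4/\pi)^d\,\nu\,e^{-(\nu-1)\min g_+}.
\]
Hence $\liminf\e^{-2/3}L_0^\e(\xi^+)\ge\min g_+$.

{\bf 3.} \emph{Sharpness for $\xi^-$.} Write $g:=g_-$ and $s_*:=K_-^{1/3}$, and define the random function
\[
f(s):=\nu s+\e^{-1}\cE^*_{s\e^{2/3}}(B),\qquad s>0.
\]
It is finite, it is convex by Lemma \ref{l:dual}, and $-\xi^-(B)/\e=\inf f$. By \eqref{exact},
\begin{equation}\label{free}
\ln\E^\e[e^{f(s)}]=\nu g(s)+O(1).
\end{equation}
Fix $\eta>0$, and let $s:=s_*+\eta$ and $\zeta:=g(s+\eta)-g(s)>0$. Let $\mathbb Q$ be the probability with density proportional to $e^{f(s)}$. By \eqref{free} and Markov's inequality,
\[
\mathbb Q[f(s_*)\ge f(s)]\le Ce^{-\nu(g(s)-g(s_*))},\qquad\mathbb Q[f(s+\eta)\ge f(s)+2\nu\zeta]\le Ce^{-\nu\zeta}.
\]
Both probabilities tend to $0$. Outside these two events, convexity gives $f\ge f(s)$ on $[s,\infty)$ and $f\ge f(s)-2\nu\zeta s/\eta$ on $(0,s]$. So $\E^\e[e^{\inf f}]\ge\frac12e^{-2\nu\zeta s/\eta}\,\E^\e[e^{f(s)}]$ for small $\e$, and
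\[
\liminf_{\e\to0}\big(-\e^{-2/3}L_0^\e(\xi^-)\big)\ge g(s)-2s\zeta/\eta.
\]
Since $g'(s_*)=0$, we have $\zeta=O(\eta^2)$. The right side therefore tends to $\min g$ as $\eta\to0$. \qed

\section{The error bound for exit probabilities}\label{s:exit}

We first show that a trajectory can be displaced at a proportional cost.

\begin{lem}\label{l:steer}
Let Assumptions \ref{a:lip} and \ref{a:exit} hold, and let $M,t_0>0$. There is a constant $C$ with the following property. If $I(\alpha)\le M$, $t\in[t_0,T]$ and $v\in\R^n$, then some control $\alpha'$ satisfies $x_t^{\alpha'}=x_t^\alpha+v$ and $\|\alpha'-\alpha\|_{L^2}\le C|v|$.
\end{lem}

\begin{proof}
The right inverse $\sigma^+:=\sigma\tr(\sigma\sigma\tr)^{-1}$ is bounded and Lipschitz. Let $x'_s:=x_s^\alpha+v(s\wedge t)/t$, and consider the equation
\[
\dot\omega'_s=\alpha_s+\sigma_s^+(\omega',x')\big[\dot x'_s-b_s(\omega',x')-\sigma_s(\omega',x')\alpha_s\big],\qquad\omega'_0=0.
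\]
Its right side is Lipschitz in $\omega'$, with a constant proportional to $1+|\alpha_s|$, so it has a unique solution. Put $\alpha':=\dot\omega'$. Then $\dot x'=b(\omega',x')+\sigma(\omega',x')\alpha'$, that is, $x'=x^{\alpha'}$. Substituting the equation of $x^\alpha$ in the bracket, we find
\[
|\alpha'_s-\alpha_s|\le C(1+|\alpha_s|)\big(|v|+\|\omega'-\omega^\alpha\|_s\big).
\]
Gronwall's lemma gives $\|\omega'-\omega^\alpha\|\le C|v|$, and the claim follows.
\end{proof}

\noindent{\bf Proof of Theorem \ref{t:exit}.} The lemma with $\alpha=0$ shows that $Q_0<\infty$. Let $M:=Q_0+1$ and $r:=\e^{2/3}$, with $\e$ small. If $I(\alpha)\le M$, then $|x_t^\alpha|\le C(t+\sqrt{2Mt})$. So there is $t_0>0$ such that $|x_t^\alpha|\ge\frac12{\rm dist}(0,O^c)$ implies $t\ge t_0$.

{\bf 1.} Suppose that $H\le T$, $\|\hat X-\hat x^\alpha\|<r$ and $I(\alpha)\le M$. Then $H\ge t_0$. Lemma \ref{l:steer} with $t=H$ and $v=X_H-x_H^\alpha$ gives $Q_0\le I(\alpha)+Cr$. Hence $I_r(\hat X)\wedge M\ge Q_0-Cr$ on $\{H\le T\}$. By Theorem \ref{t:tube}(i) and Markov's inequality, with a larger $C$,
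\begin{equation}\label{exitup}
\PP^\e[H\le T]\le e^{-(Q_0-Cr)/\e}.
\end{equation}

{\bf 2.} Take $\alpha$ with $I(\alpha)\le Q_0+r$ and $z:=x_t^\alpha\in\partial O$ for some $t\in[t_0,T]$. By Assumption \ref{a:exit}, $O^c$ contains an open ball of radius $r$ whose center $z'$ satisfies $|z'-z|\le r/c_0$. Lemma \ref{l:steer} provides $\alpha'$ with $x_t^{\alpha'}=z'$ and $I(\alpha')\le Q_0+Cr\le M$. On $\{\|\hat X-\hat x^{\alpha'}\|<r\}$, the point $X_t$ is interior to $O^c$, so $H<t\le T$. Theorem \ref{t:tube}(ii) gives $Q_0^\e\le Q_0+Cr$.

{\bf 3.} For the example, let $T=1$ and $n=d=2$, let $\sigma$ be the identity, and let $b_t:=(-(|x_t^2|\wedge1),0)$, where superscripts denote coordinates. Choose a bounded smooth domain with
\[
(-3,1)\times(-3,3)\subset O\subset\{x^1<1\}.
\]
The control $\alpha\equiv(1,0)$ shows that $Q_0\le\frac12$. We have $X^2=B^2$ and $X^1=B^1-Y$, where $Y_t:=\int_0^t(|B_s^2|\wedge1)\,ds$.

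With $\nu=\e^{-1/3}\ge1$, the process $W_s:=\e^{-2/3}B^2_{s/\nu}$ is a standard Brownian motion, and $Y_t/\e\ge\int_0^{\nu t}(|W_s|\wedge1)\,ds$. Moreover $\sup_x\E\exp\big(-\int_0^1(|x+W_s|\wedge1)\,ds\big)<1$. By the Markov property, for each fixed $t>0$ there is $c>0$ such that
\begin{equation}\label{airy}
\E^\e\big[e^{-Y_t/\e}\big]\le e^{-c\e^{-1/3}}\qquad\text{for small }\e.
\end{equation}
If $H<1$, then one of four events occurs:
\[
\|B^2\|\ge3,\qquad\min_{t\le1}B_t^1\le-2,\qquad\max_{t\le1/2}B_t^1\ge1,\qquad\max_{t\le1}B_t^1\ge1+Y_{1/2}.
\]
The first three have total probability at most $4e^{-1/\e}$. Conditionally on $B^2$, the last has probability at most $e^{-(1+Y_{1/2})^2/(2\e)}\le e^{-1/(2\e)}e^{-Y_{1/2}/\e}$. By \eqref{airy}, there is $c'>0$ such that $Q_0^\e\ge\frac12+c'\e^{2/3}\ge Q_0+c'\e^{2/3}$ for small $\e$. \qed

\end{document}
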